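\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sM}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\can}{\textrm{\rm can-$k$-vdW}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MI}{I}

\title{An all-or-nothing sparse canonical van der Waerden theorem}
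\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a colouring of a set of integers, with any number of colours, good if no $k$-term arithmetic progression is monochromatic or rainbow. Alvarado, Kohayakawa, Morris, Mota and Ortega determined up to a constant factor the density $\hat p$ at which the random set $[n]_p$ ceases to have good colourings. We show that the transition is all or nothing. For $p\le(1-\eps)\hat p$ there is with high probability a good colouring with a bounded number of colours. For $p\ge(1+\eps)\hat p$, with probability $1-e^{-\Omega(np)}$, every colouring makes a positive proportion of all progressions monochromatic or rainbow. As an application, subsets of logarithmic girth with no good colouring appear at the same density $(1+o(1))\hat p$.
\end{abstract}

\maketitle

\section{Introduction}

Van der Waerden's theorem \cite{vdW} guarantees a monochromatic arithmetic progression of length $k$ (a $k$-AP) whenever a long enough interval $[n]$ is coloured with a bounded number of colours. When the number of colours is unrestricted, Erd\H os and Graham \cite{EG} showed that one still finds a $k$-AP that is \emph{canonical}, that is, monochromatic or rainbow. We call a colouring \emph{good} if it has no canonical $k$-AP. Following \cite{AKMMO}, a set of integers is \can{} if it has no good colouring.

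We study this property in the binomial random set $[n]_p$. For $k\ge3$ and large $n$, let $\hat p=\hat p_k(n)$ be the value of $p$ at which $[n]_p$ is \can{} with probability $1/2$. Alvarado, Kohayakawa, Morris, Mota and Ortega \cite{AKMMO} proved that $\hat p=\Theta(n^{-1/(k-1)})$. Our main theorem shows that, as $p$ crosses $\hat p$, the least possible number of canonical $k$-APs passes from zero to a positive proportion of all $k$-APs. We write a.a.s.\ for `with probability tending to $1$'.

\begin{theorem}\label{thm:main}
For every $k\ge3$ and $\eps>0$ there are $r\in\NN$ and $\delta>0$ such that the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $p\le(1-\eps)\hat p$, then a.a.s.\ $[n]_p$ has a good colouring with at most $r$ colours.
\item If $p\ge(1+\eps)\hat p$ and $n$ is large, then with probability at least $1-e^{-\delta np}$, after the removal of any set of at most $\delta np$ elements from $[n]_p$, every colouring of the rest has at least $\delta n^2p^k$ canonical $k$-APs.
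\end{enumerate}
\end{theorem}

\subsection{Thresholds for van der Waerden properties}
R\"odl and Ruci\'nski \cite{RR} showed that $n^{-1/(k-1)}$ is the threshold for van der Waerden's theorem with a fixed number of colours. The canonical analogue is the following.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{AKMMO}}]\label{thm:old}
For every $k\ge3$ there are $c,C>0$ such that $[n]_p$ is a.a.s.\ not \can{} if $p<cn^{-1/(k-1)}$, and is \can{} with probability at least $1-e^{-cnp}$ if $p>Cn^{-1/(k-1)}$.
\end{theorem}

Lou, Wang, Wu and Yan \cite{LWWY} extended this to partition regular systems, again up to a constant factor. Theorem~\ref{thm:main} closes the gap between $c$ and $C$ and keeps the exponential error probability, whose exponent has the best possible order because $[n]_p$ is empty with probability $(1-p)^n$. It also shows that supersaturation and resilience set in at the threshold itself, and that a bounded palette suffices up to any fixed fraction of the threshold.

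These statements are considerably stronger than sharpness of the threshold. For a fixed number of colours, and with $\mathbb Z_n$ in place of $[n]$, sharpness was proved by Friedgut, H\`an, Person and Schacht \cite{FHPS} for two colours and by Friedgut, Kuperwasser, Samotij and Schacht \cite{FKSS} in general. Those results produce one monochromatic progression with probability $1-o(1)$. At the other end, Lee, Lee and Seo \cite{LLS} recently proved sharp thresholds for optimisation properties, such as forcing a fixed proportion $t>0$ of the copies of a graph to be monochromatic. Neither kind of result says whether the threshold for a proportion $t$ approaches the threshold for a single copy as $t\to0$. Theorem~\ref{thm:main} says that for canonical progressions it does.

\subsection{Sets of large girth}
Let $\cH(A)$ be the hypergraph of $k$-APs contained in $A$. In \cite{AKMMO}, Theorem~\ref{thm:old} is used to find \can{} sets $A$ for which $\cH(A)$ has arbitrarily large girth. We obtain such sets inside $[n]_p$ as soon as it contains any \can{} set at all.

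\begin{corollary}\label{cor:girth}
For every $k\ge3$ there is $c>0$ such that, for every $\eps>0$ and $p\ge(1+\eps)\hat p$, a.a.s.\ $[n]_p$ has a \can{} subset $A$ for which $\cH(A)$ has girth at least $c\log n$.
\end{corollary}

\subsection{From approximate to exact colourings}
The core of the proof is that a colouring with few mistakes yields, at a slightly smaller density, a colouring with none. A statement of this kind for random $k$-SAT was proved by Panchenko \cite{Pan}; see also the deletion estimate in \cite{OAI}, and the account in \cite{AV} of these arguments and of related work of Carenini. We borrow from this line of work the plan of bounding the effect of a single deletion. Our setting has two further difficulties. The progressions in $[n]_p$ are far from independent. Moreover, when colours are unrestricted, a progression can force two elements to have the same colour, and such constraints may propagate over long distances.

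We deal with propagation by showing that near-good colourings can be made \emph{flexible}: most elements of a small random set can be given a prescribed colour. Here we use the pinning lemma \cite{Mon,RT,CKPZ}, a decorrelation argument in the spirit of Brand\~ao and Harrow \cite{BH}, lists computed on trees as in warning propagation, and the trifurcations of Burton and Keane \cite{BK}. We then trade flexibility for mistakes, by means of a potential reminiscent of the hard-core containers of Campos and Samotij \cite{CS}.

We do not prove that $\hat p\,n^{1/(k-1)}$ converges, which seems to us the main remaining question; the analogous question for graphs is raised in \cite{FKSS}. Our argument uses compactness and gives no explicit bounds on $r$ or $\delta$.

\subsection{Organisation}
Section~\ref{sec:prelim} collects notation and facts about the progressions in a random set. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Corollary~\ref{cor:girth} in Section~\ref{sec:girth}.

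\section{Preliminaries}\label{sec:prelim}

Fix $k\ge3$ and put $q:=n^{-1/(k-1)}$ and $N:=nq$, so that $q^{k-2}=1/N$ and $N\ge\sqrt n$. Except in the deduction of Theorem~\ref{thm:main}, we have $\hat p/8\le p\le2\hat p$, and hence $p=\Theta(q)$. The letter $C$ denotes constants that depend only on $k$ and may change from line to line. Implicit constants may also depend on other fixed parameters. We write $A_\theta$ for a binomial random subset of $A$. The symbols $\cL$, $H$, $\MI$, $\KL$ and $\dtv$ denote law, entropy, mutual information, relative entropy and total variation distance.

\subsection{Colourings}
A \emph{partial colouring} takes values in $\{0\}\cup\NN$, where $0$ means uncoloured. It is good if no $k$-AP of coloured points is canonical. The \emph{defect} $\df(A)$ is the least number of uncoloured points in a good partial colouring of $A$. Adding a point changes the defect by at most one, so the martingale form of Bernstein's inequality (see \cite{McD}) gives
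\begin{equation}\label{eq:conc}
\Pr\big(|\df([n]_p)-\E\df([n]_p)|\ge s\big)\le2\exp\big(-s^2/(2np+s)\big).
\end{equation}
A good colouring extends to any new point lying in at most one $k$-AP: use a different colour if the other points of that progression have one colour, and repeat one of their colours otherwise. Hence, if $A$ is a minimal \can{} set, then $\cH(A)$ is connected and has minimum degree at least two.

We also use Szemer\'edi's theorem \cite{Sz} in the form given by Varnavides' argument \cite{Var}: for every $\zeta>0$ there is $c>0$ such that, for large $n$, any $\zeta n$ points of $[n]$ contain at least $cn^2$ $k$-APs.

\subsection{Trees and cycles}
A \emph{link} of $x\in[n]$ is a $(k-1)$-set $t\subseteq[n]$ such that $t\cup\{x\}$ is a $k$-AP. Every point has $\Theta(n)$ links, and two points lie in at most $k^2$ $k$-APs. Let $\Gamma_A(x)$ be the union of the links of $x$ contained in $A$, and put $\Gamma_A(S):=\bigcup_{x\in S}\Gamma_A(x)$. When a set $X$ is understood, $\cN_h(x)$ is the ball of radius $h$ around $x$ in $\cH(X\cup\{x\})$.

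A \emph{tree} is grown from a root by repeatedly adding a $k$-AP that meets the current vertex set in exactly one point, its \emph{parent}. The other $k-1$ points are its \emph{children}. We often identify a tree with its vertex set, and we call its isomorphism type its \emph{shape}. The \emph{weight} of a set $B$ is $\wt(B):=(p/(1-p))^{|B|}$, so that
\begin{equation}\label{eq:weight}
\Pr([n]_p=A\cup B)=\wt(B)\Pr([n]_p=A)\qquad\text{if }A\cap B=\varnothing.
\end{equation}
The links of a point have total weight at most $C$.

To describe cycles, start from a nonempty set $S$ and grow two paths of at most $h$ progressions each, possibly empty, where each new progression meets the points already present in exactly one point. Then add a $k$-AP $e\not\subseteq S$ that is not an edge of either path and has at least two points among those present. We call the resulting set an \emph{$h$-extension} of $S$. If $X\supseteq S$ contains no $h$-extension of $S$, then exploring $\cH(X)$ to distance $h$ from $S$ reveals disjoint trees rooted at the points of $S$. Moreover, any $k$-AP of $X$ with two points in their union is an edge of one of them or lies in $S$.

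\begin{lemma}[Local structure]\label{lem:local}
Let $X=[n]_p$ and $1\le h\le\log n$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For every fixed $m$ and every $x\in[n]$ we have $\E|\cN_h(x)|^m\le(mC^h)^m$.
\item The sum of $\wt(S'\setminus S)$ over all $h$-extensions $S'$ of $S$ is at most $|S|^{k+2}C^hq$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), join $m$ points of the ball one after another, by shortest paths, to the set built so far, starting from $\{x\}$. Each added progression contains a new point. Since only $O(\log n)$ points are present at any time, the possible sets of new points for a progression through a given point have total weight at most $C+O(p\log n)$. Each path has at most $mkh+1$ possible starting points, and (a) follows.

For (b), the two paths have total weight at most $|S|^2C^h$. If $e$ contains a further point, we gain a factor $O(q)$ and have $O((|S|+h)^2)$ choices for $e$. Otherwise there are $O((|S|+h)^k)$ ways to specify which points form $e$. Regard all points as affine functions of the common differences $d_f$ of the path edges $f$. It suffices to show that the equations making $e$ a progression do not hold identically, since we then gain a factor $O(1/n)$.

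Suppose that they do, and let $f$ be the last path edge with a child in $e$. The coefficients of $d_f$ along $e$ form an arithmetic sequence that is not identically zero, so at most one of them vanishes. Thus $e$ consists of all children of $f$ and one further point, which lies on the line through them and has coefficient zero. That point is the parent of $f$, so $e=f$, a contradiction.
\end{proof}

By (a) and the Cauchy--Schwarz inequality, \emph{small sets have small neighbourhoods}: if $S\subseteq X$ is any random set with $\E|S|\le\zeta N$, then the expected number of points within a fixed distance of $S$ is $O(\sqrt\zeta N)$. The same bound holds for the trees in $X$ of a fixed shape that meet $S$.

Fix $h_0:=\lfloor c_1\log n\rfloor$, where $c_1=c_1(k)>0$ is so small that the constant in Lemma~\ref{lem:local} satisfies $C^{2h_0}\le q^{-1/10}$. Then, with probability $1-O(n^{-5})$,
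\begin{equation}\label{eq:balls}
|\cN_{2h_0}(x)|\le n^{1/10}\quad\text{for all }x\in[n].
\end{equation}
Moreover, for $h=h_0$ and $|S|\le\log^2n$, the sum in (b) is at most $q^{1/2}$.

\begin{lemma}[Small sets are nearly forests]\label{lem:sparse}
For every $0<\theta<1$ there is $\rho>0$ such that a.a.s.\ the removal of $o(N)$ points from $[n]_p$ leaves a set $X^\circ$ in which every $U\subseteq X^\circ$ with $|U|\le\rho N$ satisfies
\[
\sum_{e\in\cH(X^\circ)}(|e\cap U|-1)_+\le(1+\theta)|U|.
\]
\end{lemma}

\begin{proof}
If $U$ violates the inequality, then it does so already with a family of $m\le3|U|$ progressions. These cover $v<(k-1-\theta/3)m$ points. Consider a minimal family of progressions with this last property. It is connected and is not a tree. By Lemma~\ref{lem:local}(b), removing $o(N)$ points a.a.s.\ destroys all such families with $m\le30k/\theta$.

In any nonempty proper subfamily, some edge has $k-2$ points that lie in no other edge of the subfamily. Indeed, otherwise its $m'$ edges cover at most $(k-3/2)m'$ points, contrary to minimality. As two points and their positions determine a progression, our family has at most $n^{v-(k-2)(m-1)}$ embeddings in $[n]$. Put $s:=(k-1)m-v>\theta m/3$. Choosing a spanning tree of the incidence graph and then the other $s+1$ incidences, we find at most $C^m(km)^{s+1}$ isomorphism types, including the order of the points in each edge. Since $n^{k-2}=N^{k-1}$, the expected number of minimal families with $m$ edges is at most $n^k\big(C(km/N)^{\theta/3}\big)^m$. For small $\rho$, the sum over $30k/\theta<m\le3\rho N$ is $o(1)$.
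\end{proof}

\subsection{Probes}
Call $X\subseteq[n]$ \emph{spread} if $|X|\le CN$ and the following holds for all $w\in[n]$ and all distinct $v,v'\in[n]$: at most $Cn/N$ links $t$ of $w$ satisfy $v\in\Gamma_X(t)$, and at most $\log^2n$ satisfy $v,v'\in\Gamma_X(t)$.

\begin{lemma}\label{lem:spread}
For a suitable $C$, the set $[n]_p$ is spread with probability $1-O(n^{-5})$.
\end{lemma}

\begin{proof}
The points of $t$ have the form $x=w+sd$, where $d$ is the common difference and $s\ne0$ is bounded. If $v$ lies in a link of $x$, then the other $k-2$ points of that link have the form $cx+(1-c)v$, with $c\ne0$ from a fixed finite set. After fixing the coefficients, these points are nonconstant affine functions of $d$. The first count is therefore at most a sum of $O(n)$ indicators of probability $p^{k-2}$, each depending on boundedly many others. Split them into boundedly many independent families and apply Chernoff's inequality.

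For the second count, suppose that $v\in t_1$ and $v'\in t_2$, where $t_1$ and $t_2$ are links of points $x=w+sd$ and $x'=w+s'd$ of $t$. If one of these links contains both $v$ and $v'$, there are $O(1)$ choices for $d$. If $t_1\setminus\{v\}\ne t_2\setminus\{v'\}$, then at least $k-1$ points depending on $d$ must be present, and the preceding argument applies with mean $O(1)$.

In the remaining case there are again $O(1)$ choices for $d$. For $k\ge4$, the two progressions share two points, so $x$ is one of boundedly many affine combinations of $v$ and $v'$. For $k=3$, we have $cx+(1-c)v=c'x'+(1-c')v'$ with $c,c'\in\{2,\frac12,-1\}$, and this determines $d$ unless $c/c'=s'/s$. As $s'/s\in\{1,2,\frac12,-1\}$, that would force $c=c'$ and $s=s'$, and hence $v=v'$.
\end{proof}

A \emph{probe of order $m$} is a random set $U=t_1\cup\dots\cup t_m$, where the $t_i$ are independent uniformly random links of fixed, not necessarily distinct, base points. Probes are always independent of everything else. If $X$ is spread, then
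\begin{equation}\label{eq:probe}
\Pr(v\in\Gamma_X(U))\le Cm/N\quad\text{and}\quad\Pr(v,v'\in\Gamma_X(U))\le Cm^2(\log n)^2/n.
\end{equation}
By averaging over the base point, estimates for probes also apply, up to a constant factor, to a uniformly random point of $[n]$.

\begin{lemma}[Decorrelation]\label{lem:decor}
Let $X$ be spread, let $\xi$ be a random map from $X$ to a set of size at most $\log n$, and let $P=X_{1/\log n}$ be independent of $\xi$. Let $U$ be a probe of fixed order $m$ and put $\Gamma:=\Gamma_X(U)$. Then, for any distributions $(\nu_v)_{v\in X}$,
\[
\E\,\dtv\Big(\cL(\xi|_\Gamma),\bigotimes_{v\in\Gamma}\nu_v\Big)\le\frac{Cm}N\sum_{v\in X}\E\,\dtv\big(\cL(\xi(v)\mid P,\xi|_P),\nu_v\big)+o(1),
\]
where the error term depends only on $n$, $k$ and $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:probe} and the triangle inequality, it suffices to show that, given $P$ and $\xi|_P$, the law of $\xi|_\Gamma$ is on average within $o(1)$ of the product of its marginals. Since $\E|\Gamma|=O(1)$, we may replace $\Gamma$ by $\varnothing$ whenever its size exceeds a large constant $d$. The relative entropy with respect to that product is at most
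\[
\sum_{v\in\Gamma}\Big(H\big(\xi(v)\mid\xi|_P\big)-H\big(\xi(v)\mid\xi|_{P\cup(\Gamma\setminus\{v\})}\big)\Big).
\]
Let $a_v:=\Pr(v\in\Gamma)$, and let $b$ be the second bound in \eqref{eq:probe}. Given $v\in\Gamma$, the $\chi^2$-divergence of the law of $P\cup(\Gamma\setminus\{v\})$ from that of $P$ is
\[
\E(\log n)^{|\Gamma\cap\Gamma'|-1}-1\le(\log n)^d\,db/a_v,
\]
where $\Gamma'$ is an independent copy of $\Gamma$ with the same conditioning. So the expectation of the sum is at most $\log\log n\sum_v\sqrt{a_v(\log n)^ddb}=o(1)$. Now apply Pinsker's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Both parts of Theorem~\ref{thm:main} follow from the next result. In it, and in Proposition~\ref{prop:repair}, $n$ may run through any infinite sequence.

\begin{theorem}[Exact colourings from approximate ones]\label{thm:exact}
For every $0<\eps\le1/2$ there are $r\in\NN$ and $\delta>0$ such that, if $\hat p\le p\le2\hat p$ and $\E\df([n]_p)\le\delta N$, then a.a.s.\ $[n]_{(1-\eps)p}$ has a good colouring with at most $r$ colours.
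\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:exact}]
We may suppose that $\eps\le1/2$. The defect of $[n]_{\hat p}$ vanishes with probability $1/2$, so its mean is $O(\sqrt N)$ by \eqref{eq:conc}. Theorem~\ref{thm:exact} now gives (i).

For (ii), let $p^*:=(1+\eps)\hat p$. Since $(1-\eps/2)p^*\ge\hat p$, Theorem~\ref{thm:exact} and the definition of $\hat p$ give $\delta_1>0$ with $\E\df([n]_{p^*})>2\delta_1N$ for all large $n$. By \eqref{eq:conc}, we have $\Pr(\df([n]_{p^*})\le\delta_1N)\le e^{-cN}$ for some $c>0$.

Given $p\ge p^*$, put $M:=\lfloor p/p^*\rfloor$. Couple $X=[n]_p$, point by point, with independent copies $X_1,\dots,X_M\subseteq X$ of $[n]_{p^*}$. Given $X$, each $X_i$ is distributed as $X_{p^*/p}$. If $X$ fails the conclusion of (ii), then
\[
\E[\df(X_i)\mid X]\le\delta np^*+\delta n^2(p^*)^k\le\delta_1N/4
\]
for small $\delta$. In that case, with conditional probability at least $1/2$, at least half of the $X_i$ have defect at most $\delta_1N$. The failure probability is thus at most $2^{M+1}e^{-cNM/2}\le e^{-\delta np}$.
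\end{proof}

We split the proof of Theorem~\ref{thm:exact} in two. Let $Z=[n]_p$ and $Q=[n]_\gamma$ be independent. We say that $[n]_p$ is \emph{$(\gamma,\eta,j)$-flexible} if, with probability at least $1/2$, the set $Z$ has a good partial colouring with at most $j$ uncoloured points in which all but at most $\eta\gamma N$ points of $Z\cap Q$ have colour $1$.

\begin{proposition}[Flexibility]\label{prop:flex}
For all $0<\eps\le1/2$ and $\eta>0$ there is $0<\gamma<1/2$ such that the following holds for large $n$. If $\hat p\le p\le2\hat p$ and $j:=\E\df([n]_p)\le\gamma N$, then $[n]_{(1-\eps)^3p}$ is $(\gamma,\eta,4j)$-flexible.
\end{proposition}

\begin{proposition}[Repair]\label{prop:repair}
There is $\eta>0$ such that, for every $0<\gamma<1/2$, there are $r\in\NN$ and $\delta>0$ with the following property. If $[n]_p$ is $(\gamma,\eta,\delta N)$-flexible, then a.a.s.\ it has a good colouring with at most $r$ colours.
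\end{proposition}

To deduce Theorem~\ref{thm:exact}, take $\eta$ from Proposition~\ref{prop:repair}, then $\gamma$ from Proposition~\ref{prop:flex} applied with $\eps/3$, and then $r$ and $\delta$ from Proposition~\ref{prop:repair}. The theorem holds with $r$ and $\min\{\gamma,\delta/4\}$.

Sections~\ref{sec:palette}--\ref{sec:insert} prove Proposition~\ref{prop:flex}. Suppose that it fails for some $\eps$ and $\eta$. Then there is a sequence of counterexamples with $\gamma\to0$ and $n\ge\exp(\gamma^{-2})$, and the asymptotic notation in those sections refers to this sequence. Let
\[
X_0=[n]_p\supseteq X\supseteq Y\supseteq Z,
\]
where each set retains the points of its predecessor independently with probability $1-\eps$. The densities of $X$, $Y$ and $Z$ are $p_i:=(1-\eps)^ip$ for $i=1,2,3$. We call $F:=X\setminus Y$ the \emph{hidden} set.

\subsection{Reducing the palette}\label{sec:palette}
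We use the first thinning to ensure that most points have colours of bounded index.

\begin{lemma}\label{lem:palette}
There is a good partial colouring $\chi$ of $X$, determined by $X_0$ and $X$, that has at most $\df(X_0)$ uncoloured points and satisfies
\[
\lim_{a\to\infty}\limsup\frac1N\E|\{x\in X:\chi(x)>a\}|=0.
\]
\end{lemma}

\begin{proof}
Take an optimal good partial colouring of $X_0$, with colour classes $U_1,U_2,\dots$ in decreasing order of size. Join two points of $X$ if they lie in the same class and in a common $k$-AP of $X$, and call the components \emph{clusters}. Give colour $2i$ to every cluster in $U_i$ with more than $i$ points. Colour the other clusters greedily with odd colours, so that clusters meeting a common $k$-AP of $X$ get different colours. This preserves the pattern of equalities on every progression, so the result $\chi$ is good.

We claim that for every $\zeta>0$ there is $i_0$ such that, in expectation, at most $\zeta N+o(N)$ points lie in clusters of size greater than $i_0$ inside classes $U_i$ with $i>i_0$. Any other point $x$ has colour at most $\max\{2i_0,2|\cN_{i_0}(x)|+1\}$, so the claim and Lemma~\ref{lem:local}(a) prove the lemma.

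Choose $h$, $h'$, $1/\theta$ and $i_0$ successively large, and apply Lemma~\ref{lem:sparse} to $X_0$. We may ignore the removed points, since only $o(N)$ points lie within distance $i_0+1$ of them. For $i>i_0$ we a.a.s.\ have $|U_i|\le\rho N$. Form a graph on $U_i$ by joining the points of each intersection $e\cap U_i$ in a path. A component with $m>1/\theta$ vertices becomes a spanning tree after the deletion of at most $2\theta m$ edges. Root these trees before revealing $X$.

Call a point \emph{high} if it is the top of a descending path of length $h'$ that survives in $X$. Such a path is determined by its bottom, so the expected number of high points is at most $(1-\eps)^{h'}np$. Discard the points that have $h$ consecutive surviving ancestors immediately above them, the points within distance $h$ of a high point, the points within distance $h+h'$ of a deleted edge, and the points whose ball of radius $h+h'$ in $X_0$ has size greater than $i_0$. As small sets have small neighbourhoods, we discard at most $\zeta N$ points in expectation. The cluster of any remaining point lies in its ball of radius $h+h'$ or in a component of size at most $1/\theta$, and so has at most $i_0$ points.
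\end{proof}

\subsection{Conditioning on a sample of colours}
Next we reveal a little information about $\chi$, after which its conditional law is stable and close to a product on typical small sets.

\begin{lemma}[Pinning]\label{lem:pin}
There is a random variable $W$, conditionally independent of $(Y,Z)$ given $(X,\chi)$, with the following properties. Write $\nu_v:=\cL(\chi(v)\mid W,Y)$ for $v\in Y$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The set $F$ can be coupled with a copy $F'$ of $[n]_{\eps p_1}$, independent of $(W,Y)$, so that $\E|F\triangle F'|=o(N)$.
\item If $\MI(X,\chi;W'\mid W,Y)=O(\sqrt\gamma N)$, then
\[
\E\sum_{v\in Y}\dtv\big(\cL(\chi(v)\mid W,Y,W'),\nu_v\big)=o(N).
\]
Moreover, uniformly over probes $U$ of fixed order, with $\Gamma:=\Gamma_Y(U)$,
\[
\E\,\dtv\Big(\cL(\chi|_\Gamma\mid W,Y,W'),\bigotimes_{v\in\Gamma}\nu_v\Big)=o(1).
\]
\end{enumerate}
\end{lemma}

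\begin{proof}
Put $\xi(x):=\min\{\chi(x),\lceil1/\gamma\rceil\}$ for $x\in X$ and $\xi(x):=*$ for $x\notin X$. By Lemma~\ref{lem:palette} and \eqref{eq:probe}, it suffices to prove (b) with $\xi$ in place of $\chi$ in the conclusions. Let $u_1,u_2,\dots$ be independent uniform points of $[n]$, and let $W_i$ record $u_s$ and $\xi(u_s)$ for $s\le i$. Let $f(i)$ be the expected sum, over $v\in Y$, of the entropy of $\xi(v)$ given $(W_i,Y)$. This is a nonincreasing function with $f(0)=O(N\log(1/\gamma))$. So, with $m':=\lceil\gamma^{1/3}n\rceil$, some $m\le\gamma^{1/4}n$ satisfies $f(m)-f(m+m')=o(N)$. Take $W:=W_m$.

For (b), we may choose $u_{m+1},u_{m+2},\dots$ independently of everything else. The chain rule gives
\[
\sum_{m\le i<m+m'}\frac1n\sum_{x\in[n]}\MI(\xi(x);W'\mid W_i,Y)=O(\sqrt\gamma N),
\]
so for some $i$ the inner sum is $O(\gamma^{1/6}N)$. Hence revealing both $W_i$ and $W'$ lowers $f(m)$ by only $o(N)$, and the same is true of revealing $W'$ alone. Pinsker's inequality yields the first assertion. For the second, apply Lemma~\ref{lem:decor} conditionally on $(W,Y,W')$, and use the first assertion for $(W',P,\xi|_P)$.

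For (a), let $S:=\{u_1,\dots,u_m\}$ and note that $\E|X\cap S|=o(N)$. Given $Y$, the points $u_i$ and $X\cap S$, the set $F\setminus S$ is a binomial subset of $[n]\setminus(Y\cup S)$ of density $p'=(1+o(1))\eps p_1$. The rest of $W$ has entropy $O(\gamma^{1/4}N\log(1/\gamma))=o(N)$. So, given $(W,Y)$, the law of $F\setminus S$ has expected relative entropy $o(N)$ with respect to the binomial law. Couple the two laws optimally, one coordinate at a time. A Bernoulli law with relative entropy $D$ from the one of mean $p'$ is at distance $O(\sqrt{p'D}+D)$ from it. Summing over the coordinates gives (a).
\end{proof}

For $A\subseteq[n]$, let $\mu_A$ denote conditional probability given $W$ and the event $Y=A$. It is defined arbitrarily when this event is impossible. Given $(X,\chi,W)$, moving a set $B$ from $F$ to $Y$ multiplies probabilities by $\sigma^{|B|}$, where $\sigma:=(1-\eps)/\eps$. Hence $\mu_{A\cup B}=\mu_A(\,\cdot\mid B\subseteq X)$. Moreover, if $B$ ranges over the trees of a fixed shape and $g$ is bounded, then
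\begin{equation}\label{eq:exchange}
\E\sum_{B\subseteq Y}g(W,Y\setminus B,B)=\E\sum_{B\subseteq F}\sigma^{|B|}g(W,Y,B)=\E\sum_{B}p_2^{|B|}g(W,Y,B)+o(N).
\end{equation}
The first equality is exact, holds for any family of sets $B$, and allows $g$ to depend on $\chi$. The second follows from Lemma~\ref{lem:pin}(a), because small sets meet few trees.

It is convenient now to pass to an ultraproduct of our sequence. We equip all probability spaces with their Loeb measures and replace bounded quantities by their standard parts. We use only that this preserves expectations, that measurable sets agree with internal sets up to null sets, and that Fubini's theorem holds (see \cite{Kei}). In particular, \eqref{eq:exchange}, divided by $N$, becomes an identity for all bounded measurable $g$.

Let $y$ be a uniformly random point of $Y$. By Lemmas~\ref{lem:local} and~\ref{lem:palette}, almost surely its component in $\cH(Y)$ is a locally finite tree on which $\chi$ takes values in $\NN$. Here and below, components consist of the points at finite distance.

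\begin{lemma}[No point is frozen]\label{lem:frozen}
For every $a\in\NN$, almost surely $\nu_y(a)<1$.
\end{lemma}

\begin{proof}
Suppose that $\Pr(\nu_y(a)=1)=\zeta>0$. For a fixed $\tau>0$, let $S$ be the set of $x\notin Y$ with $\mu_{Y\cup\{x\}}(\chi(x)=a)\ge1-\tau$. By \eqref{eq:exchange} for single points, $\E|S|\ge\zeta n/2$. Szemer\'edi's theorem and \eqref{eq:exchange} for single edges show that $S\cap F$ contains at least $cN$ progressions in expectation, where $c>0$ does not depend on $\tau$. Each of them has a point whose colour is not $a$. The expected number of such points in $S\cap F$ is at most $\tau np$, so they meet $O(\sqrt\tau N)$ progressions. This is a contradiction for small $\tau$.
\end{proof}

\subsection{Lists on trees}
For $A\subseteq X$, $x\in[n]$ and $a\in\NN$, let $E_A(x,a)$ be the event that giving $x$ colour $a$ creates no canonical $k$-AP with a coloured link of $x$ in $A$. Define the \emph{list}
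\[
L_A(x):=\{a\in\NN:\mu_A(E_A(x,a))>0\}.
\]
We compare two random trees.

The \emph{real tree} is the component of $y$ in $\cH(Y)$, rooted at $y$. An edge is \emph{kept} if all its children lie in $Z$. If $t$ is the set of children of an edge, then each $z\in t$ carries the list $L^*(z):=L_{Y\setminus t}(z)$.

Given $(W,Y)$, the \emph{virtual tree} rooted at $x\in[n]$ is the branching process in which each link of each vertex becomes a set of children independently with probability $p_2^{k-1}$. Each edge is kept independently with probability $(1-\eps)^{k-1}$, and a vertex $z$ carries the list $L_Y(z)$.

Truncate either tree at depth $j$, and introduce two new colours $\alpha$ and $\beta$. For a vertex $u$, consider the subtree reached from $u$ by descending along kept edges. Let $\Lambda(u)$ be the set of colours that $u$ takes in the good colourings of this subtree with colours in $\NN\cup\{\alpha,\beta\}$ in which the vertices at depth $j$ are coloured from their lists. By symmetry, $\Lambda(u)$ contains both or neither of $\alpha$ and $\beta$, and we call $u$ \emph{free} if it contains both. An edge, kept or not, is \emph{tight} if the sets $\Lambda(z)$ of its children are pairwise disjoint subsets of $\NN$. We observe that
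\begin{equation}\label{eq:free}
\text{if $u$ has depth less than $j$, is not free and has $\Lambda(u)\ne\varnothing$, then it is the parent of a kept tight edge.}
\end{equation}
Indeed, an edge that is not tight can be completed when its parent has colour $\alpha$. Either two children can be given a common colour other than $\alpha$, or one child can be given $\alpha$ and another a different colour.

Let $\lambda_j(x)$ be the expected number of tight edges at the root of the virtual tree rooted at $x$ and truncated at depth $j$, given $(W,Y)$.

\begin{lemma}\label{lem:lists}
Almost surely, every non-root vertex $z$ of the real tree satisfies the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $B$ is a finite subtree with root $y$ in which $z$ and its siblings in the same edge are leaves, then $L^*(z)=L_{Y\setminus B}(z)$.
\item We have $\chi(z)\in L^*(z)$.
\item If $z$ is given any colour from $L^*(z)$, then its children can be coloured from their lists so that no edge with parent $z$ is canonical.
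\end{enumerate}
Moreover, for each $j$, the real tree and the virtual tree with a uniformly random root have the same law when we record their first $j$ levels, the kept edges, the lists at depth $j$, and the values $(\lambda_i)_{i\ge1}$ at the root.
\end{lemma}

\begin{proof}
We first show that adding a tree does not change typical lists. Let $M$ be the number of trees of a fixed shape in $F$, and let $W'$ record $M$ and a uniformly random one of these trees. Then $H(W')=O(\log n)$ and $\E M^2=O(N^2)$. For uniform $x$ and $E:=E_Y(x,a)$, convexity and Lemma~\ref{lem:pin}(b) give
\[
\E\sum_{S\subseteq F}|\mu_{Y\cup S}(E)-\mu_Y(E)|\le\E\big[M\,|\mu_Y(E\mid W')-\mu_Y(E)|\big]=o(N).
\]
Also, almost no $x$ has a link in $X$ that meets $S$. By \eqref{eq:exchange}, we obtain $L_{Y\cup S}=L_Y$ almost everywhere for almost every tree $S$ in $[n]$. Likewise $L_{Y\setminus S}=L_Y$ almost everywhere for almost every tree $S$ in $Y$.

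For (a), let $t$ consist of $z$ and its siblings, and put $S:=B\setminus t$. By \eqref{eq:exchange}, we must show that $L_{Y\cup S}(z)=L_Y(z)$ when $B$ is chosen independently of $(W,Y)$. This follows from the previous paragraph, because the law of $z$ given $S$ has bounded density on $[n]$.

For the same reason, every value $\lambda_i(x)$ is unchanged when $Y$ is replaced by $Y\setminus B$. So (a) and \eqref{eq:exchange} show that the two random trees contain, in expectation, equally many rooted subtrees of each shape with any prescribed values of the recorded data. Inclusion--exclusion over the additional edges at the vertices of depth less than $j$ now gives the equality of laws. The series converges because the numbers of such edges have Poisson factorial moments.

Next we claim that
\begin{equation}\label{eq:obey}
\chi(x)\in L_Y(x)\quad\text{for almost every }x\in F.
\end{equation}
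Fix $a,b\in\NN$ and $\tau>0$. Let $S$ be the set of $x\notin Y$ such that $E_Y(x,a)$ holds, $\mu_Y(E_Y(x,a))\le\tau$, and all colours on $\Gamma_Y(x)$ are at most $b$. Then $\E|S|\le\tau n$. Given $(W,Y)$, the set $S$ is determined by $\min\{\chi,b+1\}|_Y$, which has entropy $O_b(N)$. So, away from the pinned points, the law of $F$ given $(W,Y,S)$ has expected relative entropy $O_b(N)$ with respect to the binomial law. The variational formula for relative entropy gives
\[
\log(1/\tau)\big(\E|F\cap S|-o(N)\big)\le O_b(N)+O(p\,\E|S|/\tau)=O_b(N).
\]
If $x\in F$ has colour $a$, then $E_Y(x,a)$ holds. Letting $\tau\to0$ and taking a union over $a$ and $b$ proves \eqref{eq:obey}.

Part (b) follows from \eqref{eq:obey}, part (a) and the first equality in \eqref{eq:exchange}. For (c), use that equality with $B$ ranging over links. Since $X$ is spread, \eqref{eq:obey} shows that for a uniform $x\in[n]$, almost surely $\chi(w)\in L_{Y\setminus t}(w)$ for every link $t\subseteq Y$ of $x$ and every $w\in t$. If $a\in L_Y(x)$, then $E_Y(x,a)$ has positive conditional probability. So some choice of colours from these lists is compatible with colour $a$ at $x$. By \eqref{eq:exchange}, the same is true with $(Y,x)$ replaced by $(Y\setminus B,z)$, where $B$ is the path of edges from $y$ to $z$. By (a), this is statement (c).
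\end{proof}

The next lemma is the key step. It says that forced equalities do not propagate indefinitely.

\begin{lemma}[Most points are free]\label{lem:free}
The probability that the root of the real tree truncated at depth $j$ is free tends to $1$ as $j\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lists}(b) and (c), the sets $\Lambda(u)$ in the real tree are nonempty and grow with $j$. So the number of tight edges at the root is nonincreasing in $j$. Its conditional expectation given $(\lambda_i(y))_i$ is $\lambda_j(y)$. Hence $\lambda_j$ decreases almost everywhere to a limit $\lambda$, and by \eqref{eq:free} it suffices to show that $\lambda=0$.

Suppose not. Then there are $a\in\NN$ and $\zeta>0$ such that, with probability at least $3\zeta$, we have $\chi(y)=a$ and the root has a tight edge for every $j$. We first show that colour $a$ is then forced along a tree that branches at a uniform rate, and afterwards derive a contradiction.

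\smallskip\noindent\emph{Uniform branching.}
Let $C_1$ be such that, in the virtual tree, the expected number of children of any vertex that lie in a set $S\subseteq[n]$ is at most $C_1$ times the measure of $S$. Choose $0<\kappa<\zeta$ so small that, with probability at least $1-\zeta$, the set $G:=\{x:0<\lambda(x)<\kappa\}$ has measure at most $(4C_1)^{-2}$. Fix such a pair $(W,Y)$.

For integers $b$ and $D$ to be chosen, call every tight edge \emph{$0$-expanding}. Call a tight edge \emph{$(i+1)$-expanding} if either none of its children $z$ has $a\in\Lambda(z)$, or one of its children starts a descending path $u_1,\dots,u_b$ of tight edges such that
\begin{itemize}
\item each $u_s$ has degree at most $D$ and satisfies $a\in\Lambda(u_s)$;
\item three of the $u_s$ are parents of $i$-expanding edges that are not on the path.
\end{itemize}
Let $f_i$ be the limit superior, as $j\to\infty$, of the supremum over all roots of the expected number of tight edges at the root that are not $i$-expanding. We claim that $b$ and $D$ can be chosen, in terms of $k$, $\eps$ and $\kappa$ only, so that $f_i\le\kappa/4$ for all $i$.

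Clearly $f_0=0$. Suppose that $f_i\le\kappa/4$, and consider a tight edge with a child $u_1$ such that $a\in\Lambda(u_1)$. By \eqref{eq:free}, $u_1$ is the parent of a kept tight edge. That edge cannot be rainbow, so one of its children $u_2$ has $a\in\Lambda(u_2)$.Ue this repeatedly to obtain a path $u_1,\dots,u_b$, making all choices in terms of kept edges only.

The expected number of descending paths of length $b$ with at least half their vertices in $G$ is at most $2^bC_1^b(4C_1)^{-b}=2^{-b}$. The expected number of those containing a vertex that has $\lambda=0$ and is the parent of a tight edge tends to $0$ as $j\to\infty$. On every other path chosen above, at least $b/2$ vertices have $\lambda\ge\kappa$. The edges at these vertices that are not kept, together with their subtrees, are independent of our choices. For large $j$, each such vertex therefore independently has an $i$-expanding edge that is not kept with probability at least
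\[
\kappa':=1-\exp\big(-(1-(1-\eps)^{k-1})\kappa/2\big).
\]
It follows that
\[
f_{i+1}\le2^{-b}+C_1\Pr\big(\mathrm{Bin}(\lceil b/2\rceil,\kappa')\le2\big)+bC_1^b\,\Pr\big(\mathrm{Poi}(C_1)\ge D-2\big).
\]
This is at most $\kappa/4$ if first $b$ and then $D$ are large, proving the claim.

\smallskip\noindent\emph{A small set with too many edges.}
For two points $u,v$ in a common $k$-AP of $Y$, write $u\to v$ if $\mu_Y(\chi(u)=a\ne\chi(v))=0$. In the real tree, $\chi(z)\in\Lambda(z)$ almost surely for all $z$. So if the parent $u$ of a tight edge has colour $a$, then exactly one child $z$ has $a\in\Lambda(z)$. This child has colour $a$, and $u\to z$.

A \emph{bush} rooted at $u_0$ consists of a path $u_0\to u_1\to\dots\to u_b$, where $u_1,\dots,u_b$ have degree at most $D$, together with further such paths starting from three of $u_1,\dots,u_b$, and so on forever, with all progressions used distinct. By the claim and the equality of laws in Lemma~\ref{lem:lists}, for each $i$ and all large $j$ the probability that $\chi(y)=a$ and the real root has an $i$-expanding edge is at least $\zeta$. By K\H onig's lemma, with probability at least $\zeta$ the point $y$ has colour $a$ and is the root of a bush. Note that the set $S$ of roots of bushes depends only on $(W,Y)$.

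Put $c:=(kD)^{-b-1}$ and let $\rho$ be given by Lemma~\ref{lem:sparse} for $\theta=c/4$. Given $(W,Y)$, take $T$ independent colourings with law $\mu_Y$, and let $A$ be the set of points of $Y$ that have colour $a$ in all of them. Apply Lemma~\ref{lem:pin}(b), with $W'$ recording a random point of $Y$ and whether it has colour $a$. It shows that the events $v\in A$ are conditionally uncorrelated for almost all pairs of points. So $A$ almost surely has measure $\int_Y\nu_v(a)^T\,dv$, which tends to $0$ as $T\to\infty$ by Lemma~\ref{lem:frozen}. On the other hand, $\int_S\nu_v(a)\,dv>0$ with positive probability. So for some $T$, with positive probability $|A|\le\rho N/2$ while $A\cap S$ has positive measure.

Let $U$ be the union of all bushes rooted in $A$. By the definition of the arrows, $U\subseteq A$ up to a null set. For $i=2,3$, let $U_i$ be the set of points from which $i$ infinite paths in $U$ leave through distinct progressions. On each constituent path of a bush, the middle one of the three branching points lies in $U_3$. By the degree bound, the measure of $U_3$ is thus at least $c$ times that of $U$. Every point of $U_i$ lies in at least $i$ progressions that contain another point of $U_2$. Hence, with sums and sizes read as measures,
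\[
\sum_e(|e\cap U_2|-1)_+\ge\tfrac12(2|U_2|+|U_3|)\ge(1+c/2)|U_2|>0.
\]
After replacing $U_2$ by an internal set, this contradicts Lemma~\ref{lem:sparse}.
\end{proof}

\subsection{Inserting trees}\label{sec:insert}
It remains to use many free points at once. We do so by exchanging trees in a way that preserves the law of $Z$ exactly and creates no uncoloured points. Weights in this subsection refer to the density $p_3$.

\begin{proof}[Proof of Proposition~\ref{prop:flex}]
For an integer $\ell$ and a tree $B$ of depth at most $\ell$, let $\partial B$ be its set of vertices at depth $\ell$. Say that $B$ \emph{fits} $A$ if $A\cap B=\varnothing$ and every $k$-AP in $A\cup B$ that meets $B$ is either an edge of $B$ or meets $B$ in a single point, which lies in $\partial B$. In this case $B$ is the ball of radius $\ell$ around its root in $A\cup B$.

Let $E_B$ be the event that $B$ has a good colouring in which the root has colour $\alpha$ and each $z\in\partial B$ has a colour $a\in\NN$ for which $E_Y(z,a)$ holds. Once the shape of $B$ and its vertices above depth $\ell$ are fixed, $\partial B$ is a probe, up to an event of probability $o(1)$. The sets $\Gamma_Y(z)$ with $z\in\partial B$ are almost surely disjoint. So Lemma~\ref{lem:pin}(b) shows that $\mu_Y(E_B)>0$ for almost every $B$ whose root is free with respect to the lists $L_Y$.

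Fix a small $\zeta>0$. By Lemma~\ref{lem:free}, Lemma~\ref{lem:lists}(a) and \eqref{eq:exchange}, there are constants $\ell,K\in\NN$ and $\tau>0$ such that, along a subsequence of our finite systems,
\begin{equation}\label{eq:many}
\sum_B\wt(B)\,\Pr\big(B\text{ fits }Z\text{ and }\mu_Y(E_B)\ge\tau\big)\ge(1-\zeta)np_3.
\end{equation}
Here and below, $B$ ranges over the trees of depth at most $\ell$ with at most $K$ vertices. We work in these finite systems from now on.

Let $Q=[n]_\gamma$ be independent of everything so far. We construct coloured sets $Z_0,\dots,Z_n$, starting from $Z_0=Z$ coloured by $\chi$. At step $x\in[n]$, call a tree $B$ with root $x$ \emph{eligible} if it fits $Z_{x-1}$, avoids $Q\cap[x-1]$ and satisfies $\mu_Y(E_B)\ge\tau$, and if $\Gamma_{Z_{x-1}}(B)$ contains no previously inserted point. Put
\[
b_B:=\frac{\mathbf 1\{B\text{ is eligible and }E_B\text{ holds}\}}{\mu_Y(E_B)}\le\frac1\tau,\qquad\bar b_B(A):=\E\big[b_B\mid Z_{x-1}=A,\ Q\cap[x-1]\big].
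\]
If $x\notin Q$, do nothing. If $x\in Q$, proceed as follows.
\begin{itemize}
\item If $x\notin Z_{x-1}=A$, insert at most one tree rooted at $x$, choosing $B$ with probability
$\wt(B)b_B/\max\{1,\bar b_B(A)\}$. Colour it as in $E_B$. These probabilities sum to $O(p)$.
\item If $Z_{x-1}=A\cup B$, where $B$ has root $x$ and fits $A$, remove $B$ with probability $\min\{1,\bar b_B(A)\}$.
\end{itemize}
The colouring remains good and acquires no uncoloured points. By \eqref{eq:weight} and induction, the transitions from $A$ to $A\cup B$ and back are equally likely, given $Q$. So every $Z_x$ has the law of $[n]_{p_3}$ and is independent of $Q$.

A point $x\in Q$ is never inserted after step $x$. Thus, if $x\in Z_n\cap Q$ does not have colour $\alpha$, then it belonged to $Z_{x-1}$ and was not removed at step $x$. The expected number of such points is at most
\begin{equation}\label{eq:fail}
\gamma\Big(np_3-\sum_B\wt(B)\,\E\min\{1,\bar b_B(Z_{x-1})\}\Big),
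\end{equation}
where $x$ denotes the root of $B$. Let $\cF_x$ be generated by $W$, $Y$, $Q\cap[x]$ and $Z_0,\dots,Z_x$. Eligibility at step $x$ is $\cF_{x-1}$-measurable, so two applications of Jensen's inequality give
\begin{equation}\label{eq:jensen}
\E\min\{1,\bar b_B(Z_{x-1})\}\ge\Pr(B\text{ is eligible})-\frac1\tau\,\E\big|\Pr(E_B\mid\cF_n)-\mu_Y(E_B)\big|.
\end{equation}

Given $\cF_{x-1}$, only an insertion step can depend on $(X,\chi)$. Its law has relative entropy $O(p)$ with respect to the rule that inserts each $B$ with probability $\wt(B)$. Hence $\MI(X,\chi;\cF_n\mid W,Y)=O(\gamma N)$. By Lemma~\ref{lem:pin}(b), the last terms in \eqref{eq:jensen} have weighted sum $o(N)$.

For eligibility, we may generate the insertions from independent proposals, where each $x\in Q$ proposes a tree $B'$ rooted at $x$ with probability $\wt(B')/\tau$. Let $Z^+$ be the union of the proposals. A given point lies in $Z^+$ with probability $O(\gamma p)$, and two given points lie in a common proposal with probability $O(\gamma p/n)$. By a union bound over progressions, with probability $1-O(\gamma)$ a fixed tree $B$ avoids $Q\cap[x-1]$ and $Z^+$, and no $k$-AP in $Z\cup Z^+\cup B$ meets both $B$ and $Z^+$. If in addition $B$ fits $Z$ and $\mu_Y(E_B)\ge\tau$, then $B$ is eligible.

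By \eqref{eq:many}, the quantity \eqref{eq:fail} is therefore at most $(\zeta+o(1))\gamma np_3$, which is less than $\eta\gamma N/4$ for small $\zeta$. Rename the colours so that $\alpha$ becomes $1$. Markov's inequality shows that $[n]_{p_3}$ is $(\gamma,\eta,4j)$-flexible, contrary to the choice of our sequence.
\end{proof}

\subsection{A potential for flexibility}
We turn to Proposition~\ref{prop:repair}. From now on, $\gamma<1/2$ and $\eta_0<1$ are positive constants. For a finite set $V$ and a family $\cD$ of subsets of $V$, define
\[
\phi(\cD):=\max\Big\{-\eta_0\gamma N,\ \log\max_g\sum_{I\in\cD}\sqrt{\pi(I)g(I)}\Big\},
\]
where $\pi$ is the law of $V_\gamma$ and $g$ ranges over all product measures on the subsets of $V$. Then $\log\pi(\cD)\le\phi(\cD)\le0$. If $\cD'$ is a family on $V'\subseteq V$, then
\begin{equation}\label{eq:phi}
\begin{aligned}
\phi(\cD)&\le\phi(\cD')&&\text{if $I\cap V'\in\cD'$ for all $I\in\cD$},\\
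\phi(\cD)&\ge\phi(\cD')-|V\setminus V'|&&\text{if $\cD'\subseteq\cD$}.
\end{aligned}
\end{equation}
For the first inequality, apply Cauchy--Schwarz in each coordinate outside $V'$. For the second, let $g$ omit these coordinates with probability one.

When $\phi(\cD)>-\eta_0\gamma N$, fix a maximising $g$. The \emph{optimal measure} on $\cD$ is the probability measure proportional to $\sqrt{\pi g}$. Write $\cD/\Gamma:=\{I\subseteq V:I\cup\Gamma\in\cD\}$.

\begin{lemma}[Most probes are cheap]\label{lem:cheap}
For all $K\in\NN$ and $\zeta>0$, every sufficiently small $\eta_0$ has the following property. For every $\gamma$ there is $s_0$ such that, for large $n$, every spread $X\subseteq V$, every family $\cD$ on $V$ and every probe $U$ of order at most $K$ satisfy
\[
\Pr\big(\phi(\cD)-\phi(\cD/\Gamma_X(U))\ge s_0\big)\le\zeta.
\]
\end{lemma}

\begin{proof}
We may assume that $\phi(\cD)>-\eta_0\gamma N$. Let $\mu$ be the optimal measure, let $I$ have law $\mu$, and let $\xi$ be the indicator function of $I$. By Jensen's inequality, every probability measure $\mu'$ on $\cD$ and every product measure $g'$ satisfy
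\[
-2\phi(\cD)\le\KL(\mu'\|\pi)+\KL(\mu'\|g'),
\]
with equality for $\mu$ and the maximising $g$. Take $\mu'$ to be the law of $I$ given $\xi|_P$, where $P\subseteq V$ is arbitrary, and take $g'$ to be the product of its marginals. Averaging and comparing with the case of equality gives
\[
\sum_{v\in V}\MI(\xi(v);\xi|_P)\le2H(\xi|_P)\le2|P|.
\]
Put $\Gamma:=\Gamma_X(U)$. By Pinsker's inequality and Lemma~\ref{lem:decor}, with probability $1-o(1)$ we have
\[
\mu(\Gamma\subseteq I)=\prod_{v\in\Gamma}\mu(v\in I)+o(1).
\]

We also have $\KL(\mu\|\pi)\le2\eta_0\gamma N$, and each $v$ with $\mu(v\in I)<\gamma/2$ contributes at least $\gamma/8$ to this relative entropy. So there are at most $16\eta_0N$ such points. By \eqref{eq:probe}, if $\eta_0$ is small and $d$ is large in terms of $K$ and $\zeta$, then with probability at least $1-\zeta/2$ the set $\Gamma$ avoids these points and has size at most $d$. Hence $\mu(\Gamma\subseteq I)\ge(\gamma/2)^d/2$ with probability at least $1-\zeta$. The lemma follows because $\phi(\cD/\Gamma)\ge\phi(\cD)+\log\mu(\Gamma\subseteq I)$.
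\end{proof}

\subsection{The cost of one point}
We first set aside bounded obstructions. Call $X$ \emph{tame} if it contains no sequence of $10k$ successive $h_0$-extensions starting from a single point. By Lemma~\ref{lem:local}(b), $[n]_p$ is tame with probability $1-O(n^{-4})$.

Suppose that $X$ is tame and that $U\subseteq X$ has at most $2^{h_0}$ points and spans a connected hypergraph of minimum degree at least two. Let $h:=\lceil\log_2|U|\rceil$. Every nonempty proper subset of $U$ has an $h$-extension in $U$, since otherwise the exploration from it would reach $2^h$ new points. Hence $|U|\le1+10k^2(2h+1)$, and so $|U|\le K_0$ for some constant $K_0=K_0(k)\ge3$.

A point of $X$ is \emph{exempt} if it lies in a minimal \can{} subset of $X$ of size at most $K_0$. For $r>K_0$ and $j\ge0$, a \emph{solution} is a good partial colouring of $X$ with colours in $[r]$ that leaves at most $j$ non-exempt points uncoloured. Let $\cD_j(X)$ be the family of subsets of $X$ on which some solution is identically $1$. Put
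\[
\Phi(X,\Gamma):=\phi(\cD_j(X)/\Gamma)\qquad\text{and}\qquad\Phi_j(X):=\phi(\cD_j(X)).
\]

A \emph{request} is a pair $(y,h)$ with $y\in[n]$ and $1\le h\le h_0$. It asks for colour $1$ on $\Gamma_X(y)$, which leaves all other colours available at $y$. In a sequence $J$ of requests, $(y,h)$ is \emph{active} if $y\notin X$ and the ball $\cN_h(y)$ induces a tree and is disjoint from the balls of all earlier requests. Let $\Phi(X\mid J):=\Phi(X,\Gamma)$, where $\Gamma$ is the union of the sets $\Gamma_X(y)$ over the active requests. For $X=[n]_p$, define
\[
\sM(h):=\sup_{J,\,y}\ \E\big(\Phi(X\mid J)-\Phi(X\mid J,(y,h))\big)^{3/2},
\]
the supremum being over deterministic $J$ and $y$. Appending a request cannot increase $\Phi$. By Minkowski's inequality, appending $m$ fixed requests of radius $h$ causes a loss whose moment of order $3/2$ is at most $m^{3/2}\sM(h)$.

\begin{lemma}[Requests are cheap]\label{lem:request}
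There is $\eta_0=\eta_0(k)>0$ such that, for every $\gamma$, we have $\sM(h_0)=O(1)$, uniformly in $r$ and $j$.
\end{lemma}

\begin{proof}
We show that for any given $\zeta>0$, if $\eta_0$ is small enough in terms of $k$ and $\zeta$, then
\begin{equation}\label{eq:recursion}
\sM(h)\le\zeta\,\sM(h-3)+O(1)\qquad\text{for }K_0+3\le h\le h_0.
\end{equation}
Since $\sM\le n^{3/2}$ and $h_0=\lfloor c_1\log n\rfloor$, iterating this with $\zeta=e^{-6/c_1}$ proves the lemma.

\smallskip\noindent\emph{Two ways to meet a request.}
Suppose that $(y,h)$ is active when appended to $J$, and let $\Delta$ be the loss it causes. Let $B$ consist of the vertices at depths $1$, $2$ and $3$ in its tree, and let $U$ consist of those at depth $3$. Put $X':=X\setminus B$. The exempt points, and the set $\Gamma_0$ demanded by $J$, are the same for all sets between $X'$ and $X$. In $X'$, the points of $U$ give active requests of radius $h-3$ when appended to $J$.

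A solution on $X'$ that meets these requests extends to $X$ if we colour depths $1$, $2$ and $3$ with $1$, $3$ and $2$, respectively. By \eqref{eq:phi},
\begin{equation}\label{eq:loss0}
\Delta\le|B|+\Delta_0,\qquad\Delta_0:=\Phi(X'\mid J)-\Phi(X'\mid J,U).
\end{equation}
Alternatively, let $w$ be a vertex at depth $2$, let $U_w$ be its set of children, and put $X_w:=X'\cup\{w\}\cup U_w$. A solution on $X_w$ that is $1$ on $\Gamma_{X'}(U\setminus U_w)$ extends in the same way, with one change: the other children of the edge in which $w$ is a child get colour $3$ if $w$ has colour $1$, and colour $1$ otherwise. Hence
\begin{equation}\label{eq:lossw}
\Delta\le|B|+\Delta_w,\qquad\Delta_w:=\Phi(X_w,\Gamma_0)-\Phi\big(X_w,\Gamma_0\cup\Gamma_{X'}(U\setminus U_w)\big).
\end{equation}

By \eqref{eq:weight}, we may bound $\E\Delta^{3/2}$ by summing over $B$ with weight $\wt(B)$ and letting $X'$ be a copy of $[n]_p$. Group the choices of $B$ according to their first two levels and the number $d_w$ of edges with parent $w$, for each $w$ at depth $2$. Within a group, the weights are at most a constant $\omega$ times the law under which the sets of children $t_1,\dots,t_d$ at depth $3$ are independent uniform links of their parents. Here $\omega$ is the weight of the first two levels multiplied by $\prod_wC^{d_w}/d_w!$. Summing the exponential series level by level gives $\sum\omega\,2^{|B|}\le C$, where the sum is over groups.

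By \eqref{eq:loss0}, the groups with $|B|>K$ contribute at most $\frac\zeta2\sM(h-3)+O(1)$ if $K=K(k,\zeta)$ is large. Groups with $d=0$ contribute $O(1)$.

\smallskip\noindent\emph{The remaining groups.}
Fix a group with $|B|\le K$ and $d\ge1$. At a cost of $o(1)$, we may also fix a spread set $X'$ satisfying \eqref{eq:balls}. Let $R>K$ be a large prime, and take $\eta_0$ and $s_0$ from Lemma~\ref{lem:cheap} with parameters $K$ and $R^{-3}$. For $s\ge s_0$, let $f=f(t_1,\dots,t_d)$ be the indicator of the event that all requests in $U$ are active and $\Delta_0\ge s$. If $\Delta\ge K+s$, then $f=1$ and $\Delta_w\ge s_0$ for every $w$.

Call $t_i$ \emph{heavy} if $\E[f\mid t_i]>R^{-2}$. This has probability at most $R^2\E f$. Let $w$ be the parent of $t_i$. Given the links chosen at $w$, the set $U\setminus U_w$ is a probe. By Lemma~\ref{lem:cheap},
\begin{equation}\label{eq:heavy}
\Pr(\text{some $t_i$ is heavy and all $\Delta_w\ge s_0$})\le KR^{-1}\Pr(\Delta_0\ge s).
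\end{equation}

Let $f'$ be the indicator of the event that $f=1$ and no $t_i$ is heavy. Take independent copies $t_i^a$ of the $t_i$, indexed by $a\in\mathbb Z_R$. Let $\Delta^*$ be the loss in $X'$ caused by appending to $J$ all their points, of which there are at most $KR$, as requests of radius $h-3$. Consider the $R^2$ \emph{rows} $(t_i^{a+bi})_{i\le d}$ with $a,b\in\mathbb Z_R$, and let $\Sigma$ be the sum of $f'$ over the rows. Two rows share at most one entry, and $\E[f'\mid t_i]\le R^{-2}$ always. Hence $\E\Sigma^2\le2\E\Sigma$, and so
\[
\Pr(\Sigma>0)\ge\tfrac12R^2\,\E f'.
\]
A row with $f'=1$ forces $\Delta^*\ge s$, unless the ball of a point in another copy meets the ball of a point in that row. Given the row, this has probability $O(n^{1/10}/N)=o(1)$ by \eqref{eq:balls} and \eqref{eq:probe}. Therefore
\begin{equation}\label{eq:light}
\E f'\le4R^{-2}\Pr(\Delta^*\ge s).
\end{equation}

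Integrate \eqref{eq:heavy} and \eqref{eq:light} against $\frac32s^{1/2}\,ds$, average over $X'$, and sum over the groups. Their total contribution is at most
\[
C\big(KR^{-1}K^{3/2}+4R^{-2}(KR)^{3/2}\big)\sM(h-3)+O(1).
\]
Taking $R$ large in terms of $K$ and $\zeta$ proves \eqref{eq:recursion}.
\end{proof}

Fix this value of $\eta_0$, and put $\Delta_{j,x}:=|\Phi_j(X\cup\{x\})-\Phi_j(X\setminus\{x\})|$ for $X=[n]_p$.

\begin{lemma}[Points are cheap]\label{lem:point}
For every $\gamma$ we have $\E\Delta_{j,x}^{3/2}=O(1)$, uniformly in $r$, $j$ and $x$.
\end{lemma}

\begin{proof}
Condition on $x\in X$. The event that $X$ is not tame contributes $o(1)$, so suppose that it is tame. Starting from $\{x\}$, take $h_0$-extensions in $X$ for as long as possible. We reach a set $S$ of size $O(\log n)$. In $X\setminus S$, its points give active requests of radius $h_0$. Every $k$-AP of $X$ that meets $S$ in two points lies in $S$. Every minimal \can{} subset of $X$ of size at most $K_0$ that meets $S$ also lies in $S$.

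The non-exempt points of $S$ have a good colouring with colours $2,\dots,K_0+1$. To find one, repeatedly remove points of degree at most one. The components that remain have size at most $K_0$ and so, having no exempt points, are not \can{}. Colour them, and restore the removed points in reverse order. The same argument applies to $S\setminus\{x\}$ inside $X\setminus\{x\}$.

By \eqref{eq:phi}, both $\Phi_j(X)$ and $\Phi_j(X\setminus\{x\})$ therefore lie between $\Phi(X\setminus S\mid S)-|S|$ and $\Phi_j(X\setminus S)$. Summing over $S$ with \eqref{eq:weight}, we get
\[
\E\Delta_{j,x}^{3/2}\le C(1+\sM(h_0))\sum_S\wt(S\setminus\{x\})|S|^{3/2}+o(1).
\]
Each extension contributes a factor of at most $q^{1/2}$ to the weight, so the last sum is $1+o(1)$. Now apply Lemma~\ref{lem:request}.
\end{proof}

\subsection{Removing the mistakes}
We can now prove Proposition~\ref{prop:repair}, and with it Theorems~\ref{thm:exact} and~\ref{thm:main}.

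\begin{proof}[Proof of Proposition~\ref{prop:repair}]
Let $X=[n]_p$. We first bound $G_j:=\Phi_{j+1}(X)-\Phi_j(X)\ge0$. Suppose that $G_j>0$. Then $X$ has more than $j$ non-exempt points, and $\cD_{j+1}(X)$ has an optimal measure. For each $I\in\cD_{j+1}(X)$, choose a corresponding solution and a set of exactly $j+1$ non-exempt points that contains all its uncoloured non-exempt points. Let $\omega_x$ be the probability, under the optimal measure, that $x$ is in the chosen set.

Removing a non-exempt point does not change which points are exempt. So, as in \eqref{eq:phi},
\[
\Phi_j(X\setminus\{x\})\ge\Phi_{j+1}(X)+\log\omega_x.
\]
Since $\sum_x\omega_x=j+1$, at least $(j+1)/2$ points satisfy $\omega_x\ge(j+1)/(2|X|)$. It follows that
\[
G_j\le\log\frac{2|X|}{j+1}+\Big(\frac2{j+1}\sum_{x\in X}\Delta_{j,x}^{3/2}\Big)^{2/3}.
\]
By Lemma~\ref{lem:point} and Jensen's inequality, $\E G_j=O((N/(j+1))^{2/3})$. Summing over $j<j_0:=\lfloor2\delta N\rfloor$ gives
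\begin{equation}\label{eq:budget}
\E\Phi_{j_0}(X)-\E\Phi_0(X)=O(\delta^{1/3}N),
\end{equation}
where the implicit constant depends only on $k$ and $\gamma$. Choose $\delta$ so that this difference is at most $\eta_0\gamma N/28$.

Next we use flexibility to bound $\Phi_{j_0}$ from below. In a good partial colouring, map the colours other than $0$ and $1$ independently at random to $\{2,\dots,r\}$. This creates no rainbow progression, and makes any given progression monochromatic with probability at most $1/(r-1)$. Uncolour one point of each progression that becomes monochromatic. With probability at least $5/6$, the set $X$ has at most $CN$ progressions. So, if $r$ is large in terms of $\delta$, then with probability at least $1/3$ the set $X\cap Q$ is obtained by adding at most $\eta\gamma N$ points to a member of $\cD_{j_0}(X)$. Consequently, with probability at least $1/7$ over $X$, we have $|X|\le2np$ and
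\[
\frac16\le\pi(\cD_{j_0}(X))\sum_{i\le\eta\gamma N}\binom{|X|}i(2\gamma)^i\le\pi(\cD_{j_0}(X))\,(C/\eta)^{\eta\gamma N}.
\]
If $\eta$ is small in terms of $k$ and $\eta_0$, then $\Phi_{j_0}(X)\ge-\eta_0\gamma N/2$ on this event. Together with \eqref{eq:budget}, this yields
\[
\E\Phi_0(X)\ge-\eta_0\gamma N+\eta_0\gamma N/28.
\]

Since $\Delta_{0,x}\le N$, the Efron--Stein inequality and Lemma~\ref{lem:point} give
\[
\operatorname{Var}\Phi_0(X)\le\sum_{x\in[n]}p\,\E\Delta_{0,x}^2=O(N^{3/2}).
\]
So a.a.s.\ $\Phi_0(X)>-\eta_0\gamma N$, and in particular $\cD_0(X)\ne\varnothing$. That is, $X$ has a good partial colouring with $r$ colours in which only exempt points are uncoloured.

Finally, a.a.s.\ there are no exempt points. Indeed, a \can{} subset of size at most $K_0$ survives with probability bounded away from zero when $X$ is thinned to density $cq/2$, where $c$ is the constant in Theorem~\ref{thm:old}. By that theorem, the thinned set is \can{} with probability $o(1)$.
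\end{proof}

\section{Proof of Corollary~\ref{cor:girth}}\label{sec:girth}

We delete the points on short cycles and appeal to resilience.

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
By monotonicity we may assume that $\eps\le1$ and $p=(1+\eps)\hat p$. If $x$ lies on a cycle of length at most $h_0$ in $\cH([n]_p)$, then $[n]_p$ contains an $h_0$-extension of $\{x\}$. By Lemma~\ref{lem:local}(b), the expected number of such points is at most $q^{1/2}np=o(np)$. Removing them leaves a set $A$ for which $\cH(A)$ has girth greater than $h_0=\lfloor c_1\log n\rfloor$. By Theorem~\ref{thm:main}(ii), a.a.s.\ $A$ is \can{}.
\end{proof}

\end{document}
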